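\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness of Line-Tied Force-Free Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Parker's problem in a box has exactly one classical solution when the footpoint displacement is small. Uniqueness holds among all force-free fields with the given footpoint map, with no restriction on their energy or current. This extends Aly's theorem on the uniform field. We also give an explicit uniqueness criterion for curved and twisted flux tubes, an a priori energy bound for arbitrarily large braids, and a rigidity theorem for planar connectivities.
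\end{abstract}

\maketitle

\section{Introduction}

A magnetic field $B$ on a three-dimensional domain is \emph{force-free} if
\begin{align}
&\curl B\times B=0,\label{eq:ff1}\tag{FF-1}\\
&\dive B=0.\label{eq:ff2}\tag{FF-2}
\end{align}
These equations describe a perfectly conducting plasma at rest whose pressure is negligible, as in the solar corona. Coronal field lines are anchored in the photosphere. The natural data are therefore the flux through the boundary and the map which sends one end of each field line to the other.

Parker \cite{parker72,parker94} considered a uniform field between two plates whose footpoints are shuffled by a smooth map. He argued that in general no smooth equilibrium has the resulting topology, so that current sheets must form. The claim is still debated, see \cite{pontinhornig,low}. Formal expansions for small displacements \cite{vanb,zweibelli} show no sign of current sheets. Rigorous constructions in which a small current is prescribed instead of the footpoint map go back to \cite{bineau}. Perturbative arguments, however, say nothing about other equilibria, far from the uniform field, which might have the same footpoints.

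Uniqueness plays a central role in this debate. Ng and Bhattacharjee \cite{ngb} argued, for the reduced MHD equations, that a footpoint map has at most one smooth equilibrium. They inferred that current sheets form when this equilibrium is unstable. For the full equations, Aly \cite{aly} proved that a smooth force-free field in a star-shaped cylinder which is topologically equivalent to the uniform field is uniform. He presented this as a first step toward the general uniqueness problem under a topological constraint. To our knowledge, no non-uniform field has since been shown to be the only three-dimensional force-free field with its topology.

In this paper we solve the uniqueness problem for all weakly braided fields in a box, and for several families of fields which are far from uniform.

We write points as $(x,z)\in\R^2\times\R$, and $v_\perp=(v_1,v_2,0)$ for the horizontal part of a vector, which we also regard as an element of $\R^2$. Let $D\subset\R^2$ be a bounded Lipschitz domain with piecewise smooth boundary, star-shaped with respect to the origin. Thus $x\cdot n\geq0$ on $\p D$, where $n$ is the outer normal. We set
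\[
Q=D\times(0,L),\qquad \Sigma=\p D\times[0,L],\qquad \rho=(|D|/\pi)^{1/2}.
\]
We call $\Sigma$ the wall, and $\overline D\times\{0\}$ and $\overline D\times\{L\}$ the plates.

\begin{definition}
A \emph{braided field} is a divergence-free field $B\in C^1(\overline Q)$ such that $B\cdot n=0$ on $\Sigma$, $B_3>0$ on the plates, and every field line runs from the lower plate to the upper plate. Its \emph{footpoint map} $\varphi$ is defined by the condition that the line starting at $(a,0)$ ends at $(\varphi(a),L)$. Two braided fields are \emph{equivalent} if they have the same $B_3$ on the plates and the same footpoint map, and if, for each $a\in\p D$, their lines starting at $(a,0)$ are homotopic in $\Sigma$ with fixed endpoints.
\end{definition}

The component $B_3$ is allowed to change sign between the plates. Fields related by an ideal deformation which fixes the plates are equivalent. If $D$ is a rectangle, the vertical edges of $Q$ are field lines, and the homotopy condition is automatic.

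Our first result concerns Parker's problem in a box.

\begin{theorem}[Weakly braided fields in a box]\label{thm:box}
Let $D$ be a rectangle, $L>0$ and $\gamma\in(0,1)$. There is $\varepsilon>0$ with the following property. Let $\varphi$ be an area-preserving $C^{2,\gamma}$ diffeomorphism of $\overline D$, equal to the identity near $\p D$, with $\|\varphi-\id\|_{C^{2,\gamma}}\leq\varepsilon$. Then:
\begin{enumerate}
\item there is exactly one force-free braided field with footpoint map $\varphi$ and with $B_3=1$ on the plates;
\item this field belongs to $C^{2,\gamma}(\overline Q)$, and it is the only minimizer of $\int_Q|B|^2$ among all braided fields with these data.
\end{enumerate}
\end{theorem}

The main assertion is the uniqueness in (1), which involves no smallness assumption on the solution. It follows from a criterion which also applies to curved tubes.

Let $\Phi:\overline Q\to\overline\Omega\subset\R^3$ be an orientation-preserving $C^2$ diffeomorphism. A field $B$ on $Q$ is carried by $\Phi$ to the field
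\[
\Phi_*B=\Big(\frac{D\Phi\,B}{\det D\Phi}\Big)\circ\Phi^{-1}
\]
on $\Omega$. Braided fields on $\Omega$, and their equivalence, are defined through this correspondence. With $\xi=(x,0)$, we introduce the matrix field and the quadratic form
\begin{equation}\label{eq:GS}
G=\frac{D\Phi^TD\Phi}{\det D\Phi},\qquad
S(v)=Gv\cdot v+Gv\cdot v_\perp+\frac12(\xi\cdot\nabla G)v\cdot v .
\end{equation}
If $\overline\bB=\Phi_*e_3$ is force-free, then $\curl\overline\bB=(\alpha\circ\Phi^{-1})\overline\bB$ for a function $\alpha$ of $x$ alone.

\begin{theorem}[Uniqueness in a flux tube]\label{thm:tube}
Suppose that $\overline\bB=\Phi_*e_3$ is force-free, with $\alpha\in C^1(\overline D)$. Suppose also that there are $\mu,\lambda>0$ such that
\begin{align}
&S(v)\geq\mu\big(|v_\perp|^2+\lambda^2v_3^2\big)\quad\text{on }\overline Q,\text{ for all }v\in\R^3,\label{eq:c1}\\
&\Big(L+\frac{\pi\rho}{\lambda}\Big)\,\|4\alpha+x\cdot\nabla\alpha\|_{L^\infty(D)}<4\pi\mu.\label{eq:c2}
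\end{align}
Then $\overline\bB$ is the only force-free braided field on $\Omega$ which is equivalent to $\overline\bB$.
\end{theorem}

\begin{remark}\label{rem:examples}
The choice $\Phi=\id$ gives Aly's theorem. In Appendix~\ref{app:examples} we verify the criterion in two other cases. The first is the Gold--Hoyle field \cite{goldhoyle} with any twist angle smaller than $\pi$, in a sufficiently slender cylinder. The second is the radial field in a conical shell with half-angle smaller than $\arccos(-1/3)$ and any ratio of radii. Some restriction on the twist is to be expected, because of the kink instability \cite{hoodpriest}.
\end{remark}

The third result has no smallness condition and allows null points. Let $\omega\subset\R^2$ be a bounded, simply connected Lipschitz domain with piecewise smooth boundary. Let $P=\omega\times(-1,1)$, and call the last coordinate $y$. Consider a divergence-free field $B\in C^1(\overline P)$ such that
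\[
B_y=0\ \text{ for }y=\pm1,\qquad B\cdot n=q(s)\ \text{ at }(s,y)\in\p\omega\times(-1,1).
\]
We say that $B$ has \emph{planar connectivity} $h$ if the following two conditions hold. First, there is a relatively open set $I$ of full measure in $\{q<0\}$ such that, for all $s\in I$ and $y\in[-1,1]$, the line entering at $(s,y)$ first returns to $\p\omega\times[-1,1]$ at $(h(s),y)$. Here $s$ and $h(s)$ are regular points of $\p\omega$, and $q(h(s))>0$. Second, these lines cover almost every point at which $B\neq0$. The lines themselves need not be planar.

\begin{theorem}[Rigidity of planar connectivities]\label{thm:prism}
A force-free field with planar connectivity is the potential field $(\nabla\overline\chi,0)$, where $\Delta\overline\chi=0$ in $\omega$ and $\p_n\overline\chi=q$ on $\p\omega$.
\end{theorem}

\begin{remark}\label{rem:X}
Let $\omega$ be the unit disc, and let $B^\delta=(\nabla^\perp\psi_\delta,0)$, where
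\[
\psi_\delta=x_1x_2+\delta(1-|x|^2),\qquad 0\leq\delta<1/2.
\]
These fields have planar connectivity and the same $q$, and $B^0$ is potential. For $0<c<\delta$, the level sets $\{\psi_\delta=c\}$ and $\{\psi_0=c\}$ pair the same four boundary points differently. Hence, for $\delta>0$, no $C^1$ force-free field has the flux and the connectivity of $B^\delta$. Among two-dimensional fields this is the classical reason for current sheets at an X-point \cite{syrovatskii}. Theorem~\ref{thm:prism} shows that smooth three-dimensional equilibria offer no alternative.
\end{remark}

Finally, we bound the energy of every equilibrium in terms of its footpoint map, however large. The proof is in Appendix~\ref{app:bound}.

\begin{proposition}\label{prop:bound}
Let $B$ be a force-free braided field on $Q$, with $B_3=1$ on the plates and with footpoint map $\varphi$. Suppose that its lines on $\Sigma$ are homotopic in $\Sigma$, with fixed endpoints, to vertical segments. Then
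\[
\int_Q|B|^2-|Q|=\int_Q|B-e_3|^2\leq\frac1{4L}\int_D|\varphi(a)-D\varphi(a)\,a|^2\,da .
\]
\end{proposition}

The proofs combine a virial identity with the formula for the variation of the circulation along field lines, which is the analogue of Weber's formula in fluid mechanics. For the uniform field the resulting identity gives the theorem of \cite{aly}, and we claim no novelty in that case. Identities of the same type were used in elasticity by Knops and Stuart \cite{knopsstuart}.

The difficulty with a non-uniform field is a term which is linear in the difference of the two solutions. We take the virial identity in coordinates which straighten the reference field. In these coordinates the linear term is an average of weighted areas of closed plane curves, and the isoperimetric inequality shows that it is in fact quadratic.

\begin{remark}
We do not decide whether a large smooth braid can fail to have a smooth equilibrium, which is the other half of Parker's problem. Our uniqueness proof uses the wall, and it does not cover periodic lateral boundary conditions.
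\end{remark}

\section{Uniqueness in a flux tube}\label{sec:tube}

\subsection{Straightened coordinates: setup}

Let $\bB=\Phi_*B$ and $H=GB=D\Phi^T(\bB\circ\Phi)$. The usual transformation rules give
\[
\curl\bB=\Phi_*(\curl H),\qquad \int_\Omega|\bB|^2=\int_Q H\cdot B .
\]
Therefore a braided field $\bB$ is force-free if and only if $\curl H\times B=0$. With summation over repeated indices, this reads
\begin{equation}\label{eq:ffG}
B_k\,\p_kH_i=B_k\,\p_iH_k .
\end{equation}

In this subsection $B$ is a braided field on $Q$ with $B_3=1$ on the plates, and $b=B-e_3$. Note that $b$ is divergence-free and tangent to all of $\p Q$. Let $X(t,a)$, $0\leq t\leq T(a)$, be the solution of $\p_tX=B(X)$ which starts at $(a,0)$ and ends at $(\varphi(a),L)$. The functions $X$, $T$ and $\varphi$ are of class $C^1$, by transversality at the plates. Since $B$ is divergence-free, $\varphi$ preserves area, and for continuous $f$
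\begin{equation}\label{eq:fubini}
\int_Qf=\int_D\int_0^{T(a)}f(X(t,a))\,dt\,da .
\end{equation}
We denote the circulation of $H$ along a field line by
\[
\Lambda(a)=\int_0^{T(a)}(H\cdot B)(X(t,a))\,dt .
\]

\begin{lemma}\label{lem:weber}
If \eqref{eq:ffG} holds, then
\begin{equation}\label{eq:weber}
\nabla\Lambda(a)=D\varphi(a)^TH_\perp(\varphi(a),L)-H_\perp(a,0).
\end{equation}
If, in addition, the line starting at $(a,0)\in\Sigma$ is homotopic in $\Sigma$ to a vertical segment with the same endpoints, then
\begin{equation}\label{eq:wall}
\Lambda(a)=\int_0^LH_3(a,z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The vector $Y=\p_{a_j}X$ satisfies $\p_tY=(Y\cdot\nabla)B$. By \eqref{eq:ffG},
\[
\p_t(H\cdot Y)=Y_i\big(B_k\p_iH_k+H_k\p_iB_k\big)=Y\cdot\nabla(H\cdot B).
\]
Hence $\p_j\Lambda=\big[H\cdot(Y+B\,\p_jT)\big]_{t=T}-\big[H\cdot Y\big]_{t=0}$. We have $Y=e_j$ at $t=0$, and $Y+B\,\p_jT=(\p_j\varphi,0)$ at $t=T$. This gives \eqref{eq:weber}.

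On $\Sigma$ the field $B$ is nonzero and tangent, and $\curl H$ is parallel to it. Thus $\curl H\cdot n=0$ on $\Sigma$, and \eqref{eq:wall} follows from Stokes' theorem.
\end{proof}

The next lemma does not use the equilibrium equations.

\begin{lemma}\label{lem:iso}
Suppose that $\varphi=\id$. Let $F\in C^1(\overline Q)$ satisfy $\curl F=\kappa(x)e_3$. Then, for every $\lambda>0$,
\[
\Big|\int_QF\cdot b\,\Big|\leq\frac{\|\kappa\|_{L^\infty}}{4\pi}\Big(L+\frac{\pi\rho}\lambda\Big)\int_Q\big(|b_\perp|^2+\lambda^2b_3^2\big).
\]
\end{lemma}

\begin{proof}
The horizontal projection $c_a$ of the line $X(\cdot,a)$ is a closed curve in $\overline D$. Let $\ell=\ell(a)$ be its length and $w_a$ its winding number, which vanishes outside $\overline D$.

Set $f(x)=F_\perp(x,0)$. The field $F-(f,0)$ is curl-free on the contractible set $Q$, so it is a gradient and its integral against $b$ is zero. By \eqref{eq:fubini} and Green's formula,
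\begin{equation}\label{eq:area}
\int_QF\cdot b=\int_Qf\cdot B_\perp=\int_D\Big(\oint_{c_a}f\cdot dx\Big)da=\int_D\Big(\int_D\kappa\,w_a\,dx\Big)da .
\end{equation}
We use the isoperimetric inequality in the form $4\pi\int w_a^2\leq\ell^2$, see \cite{banchoffpohl}. It is also the sharp planar Sobolev inequality, applied to a function whose total variation is at most $\ell$. Since $w_a$ is integer-valued, and by the Cauchy--Schwarz inequality on $D$,
\begin{equation}\label{eq:w}
\int_D|w_a|\leq\min\Big\{\frac{\ell^2}{4\pi},\ \frac{\rho\ell}2\Big\}.
\end{equation}

We now bound $\ell$ in terms of
\[
e(a)=\int_0^{T(a)}\big(|b_\perp|^2+\lambda^2b_3^2\big)(X(t,a))\,dt .
\]
Let $V=(B_\perp/\lambda,B_3)$. Along the line, $\int|V_\perp|\,dt=\ell/\lambda$ and $\int V_3\,dt=L$, so that $\int|V|\,dt\geq(L^2+\ell^2/\lambda^2)^{1/2}$. Using $|V-e_3|^2\geq2(|V|-V_3)$, we find
\[
e(a)\geq2\lambda^2\Big(\sqrt{L^2+\ell^2/\lambda^2}-L\Big)\geq\frac{\ell^2}{L+\ell/(2\lambda)} .
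\]
We apply the first bound in \eqref{eq:w} if $\ell\leq2\pi\rho$, and the second one if $\ell>2\pi\rho$. In both cases,
\[
\int_D|w_a|\leq\frac1{4\pi}\Big(L+\frac{\pi\rho}\lambda\Big)e(a).
\]
The lemma follows from \eqref{eq:area} and \eqref{eq:fubini}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tube}}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
There are three steps. In {\bf Step 1} we derive a virial identity. In {\bf Step 2} we rewrite it in terms of $b$. In {\bf Step 3} we absorb the linear term by means of Lemma~\ref{lem:iso}.

For later use, the first two steps are carried out for any $\Phi$, and for any braided solution $B$ of \eqref{eq:ffG} such that $B_3=1$ on the plates and the lines on $\Sigma$ are homotopic, with fixed endpoints, to vertical segments.

\medskip

{\bf Step 1.} Since $H=GB$ and $\dive B=0$, equation \eqref{eq:ffG} can be written as
\begin{equation}\label{eq:stress}
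\p_k(B_kH_i)=\frac12\p_i(H\cdot B)+\frac12(\p_iG)B\cdot B .
\end{equation}
We multiply by $\xi_i$ and integrate over $Q$. As $\dive\xi=2$, $(B\cdot\nabla)\xi=B_\perp$, and $\xi$ is tangent to the plates, we obtain
\begin{equation}\label{eq:virial}
\begin{aligned}
\int_Dx\cdot\big(H_\perp(x,L)-H_\perp(x,0)\big)\,dx
&=\int_Q\Big(H\cdot B_\perp-H\cdot B+\frac12(\xi\cdot\nabla G)B\cdot B\Big)\\
&\quad+\frac12\int_\Sigma(H\cdot B)\,x\cdot n .
\end{aligned}
\end{equation}
We substitute $x=\varphi(a)$ in the integral over the upper plate. By \eqref{eq:weber}, the left-hand side of \eqref{eq:virial} equals $\int_Da\cdot\nabla\Lambda\,da+W$, where
\[
W=\int_D\big(\varphi(a)-D\varphi(a)\,a\big)\cdot H_\perp(\varphi(a),L)\,da .
\]
Integrating by parts, and using \eqref{eq:wall} and \eqref{eq:fubini}, we have
\[
\int_Da\cdot\nabla\Lambda\,da=\int_\Sigma H_3\,x\cdot n-2\int_QH\cdot B .
\]
Therefore
\begin{equation}\label{eq:virial2}
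\int_QS(B)+\int_\Sigma\Big(\frac12H\cdot B-H_3\Big)x\cdot n=W .
\end{equation}

\medskip

{\bf Step 2.} Let $\overline H=Ge_3$. The symmetry of $G$ gives
\[
\frac12H\cdot B-H_3=\frac12Gb\cdot b-\frac12G_{33}.
\]
Expanding the quadratic form, we also have
\[
S(B)=S(e_3)+S(b)+\big(2\overline H+\overline H_\perp+\xi\cdot\nabla\overline H\big)\cdot b .
\]
Now $S(e_3)=\frac12\dive(G_{33}\xi)$, so its integral cancels the term containing $G_{33}$ on the wall. Moreover,
\[
\overline H_\perp+\xi\cdot\nabla\overline H=\nabla(\xi\cdot\overline H)+\curl\overline H\times\xi,
\]
and gradients are orthogonal to $b$. Thus \eqref{eq:virial2} becomes
\begin{equation}\label{eq:main}
\int_QS(b)+\frac12\int_\Sigma(Gb\cdot b)\,x\cdot n+\int_Q\big(2\overline H+\curl\overline H\times\xi\big)\cdot b=W .
\end{equation}

\medskip

{\bf Step 3.} Let $\bB=\Phi_*B$ be force-free and equivalent to $\overline\bB$. Then $B$ is equivalent to $e_3$. In particular \eqref{eq:main} applies, with $\varphi=\id$ and $W=0$.

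Since $\overline\bB$ is force-free, $\curl\overline H=\alpha(x)e_3$. The field paired with $b$ in \eqref{eq:main} is then
\[
F=2\overline H+\alpha(x)(-x_2,x_1,0)\in C^1(\overline Q),
\qquad
\curl F=(4\alpha+x\cdot\nabla\alpha)\,e_3 .
\]
The integral over the wall in \eqref{eq:main} is nonnegative. By \eqref{eq:c1} and Lemma~\ref{lem:iso},
\[
\Big[\mu-\frac1{4\pi}\Big(L+\frac{\pi\rho}\lambda\Big)\|4\alpha+x\cdot\nabla\alpha\|_{L^\infty}\Big]\int_Q\big(|b_\perp|^2+\lambda^2b_3^2\big)\leq0 .
\]
The bracket is positive by \eqref{eq:c2}. Hence $b=0$, that is, $\bB=\overline\bB$.
\end{proof}

\section{The case of a box}\label{sec:box}

To prove Theorem~\ref{thm:box} we construct one solution close to $e_3$ and apply Theorem~\ref{thm:tube} to it. We work in coordinates which follow the field lines. As in the Lagrangian treatment of the Euler equations \cite{ebinmarsden}, this avoids a loss of derivatives.

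\begin{proof}[Proof of Theorem~\ref{thm:box}]
Write $D=(-d_1,d_1)\times(-d_2,d_2)$. By reflection across the sides of $D$, we extend $\varphi$ to an area-preserving $C^{2,\gamma}$ diffeomorphism of $\T=\R^2/(4d_1\Z\times4d_2\Z)$. The extension commutes with the two reflections $x_j\mapsto2d_j-x_j$. Let $M=\T\times[0,L]$.

\medskip

{\bf Step 1.} \emph{The equations.} The unknowns are a field $v\in C^{2,\gamma}(M;\R^3)$ with $v_3=0$ on $\p M$, and a function $\alpha\in C^{1,\gamma}(\T)$ with zero mean. For small $v$ we set
\[
\Phi(x,z)=\Big(x+\int_0^z\frac{v_\perp}{1+v_3}(x,z')\,dz',\ z\Big),\qquad J=\det D\Phi .
\]
This is a $C^{2,\gamma}$ diffeomorphism of $M$, and $e_3+v=(1+v_3)\p_z\Phi$. We denote by $\zeta=\Phi_\perp(\cdot,L)-\varphi$ the error in the footpoints, viewed as a periodic map to $\R^2$. We define
\begin{align*}
N_1&=\curl\big(D\Phi^T(e_3+v)\big)-\alpha e_3=\sum_{i=1}^3\nabla v_i\times\nabla\Phi_i-\alpha e_3,\\
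N_2&=\p_z\big(J(1+v_3)\big),\qquad
N_3=\p_1\zeta_2-\p_2\zeta_1,\qquad
N_4=\int_\T\zeta\,dx .
\end{align*}
The derivative $\p_zJ$ involves only first derivatives of $\Phi$ and of $v$. Hence $N_1,N_2,N_3$ are of class $C^{1,\gamma}$. The field $N_1$ is divergence-free and has zero flux through the horizontal tori. The function $N_3$ has zero mean. So does $N_2$, because $v_3=0$ on $\p M$ and $\int_\T J(x,z)\,dx=|\T|$ for every $z$.

It follows that $N=(N_1,\dots,N_4)$ is a smooth function of $(v,\alpha)$ near $(0,0)$, and of $\varphi-\id\in C^{2,\gamma}(\T;\R^2)$, with values in the Banach space defined by these conditions. It vanishes at $(0,0)$ when $\varphi=\id$.

\medskip

{\bf Step 2.} \emph{Solving $N=0$.} The derivative of $N$ in $(v,\alpha)$ at this point is
\[
(v,\alpha)\longmapsto\Big(\curl v-\alpha e_3,\ \ \dive v,\ \ \int_0^L(\curl v)_3\,dz,\ \ \int_Mv_\perp\Big).
\]
Let $(F,g,k,m)$ be an element of the target space. The first and third components force
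\[
\alpha=\frac1L\Big(k-\int_0^LF_3\,dz\Big),
\]
which is a $C^{1,\gamma}$ function with zero mean. Then $v$ is uniquely determined by Lemma~\ref{lem:divcurl}, applied to $F+\alpha e_3$. The derivative is therefore an isomorphism.

By the implicit function theorem, for small $\varepsilon$ the equation $N=0$ has a unique small solution, and $\|v\|_{C^{2,\gamma}}+\|\alpha\|_{C^{1,\gamma}}\leq C\varepsilon$.

\medskip

{\bf Step 3.} \emph{The solution has the prescribed data.} From $N_2=0$ and the values at $z=0$ we get $J(1+v_3)=1$. Hence
\[
\overline\bB:=\Phi_*e_3=(e_3+v)\circ\Phi^{-1}\in C^{2,\gamma}(M),
\]
and $\overline\bB_3=1$ on $\p M$. Also $Ge_3=D\Phi^T(e_3+v)$, so $N_1=0$ says that $\overline\bB$ is force-free, with the function $\alpha$ of Theorem~\ref{thm:tube}.

The equations $N_3=0$ and $N_4=0$ give $\zeta=\nabla f$ for a function $f$ on $\T$. Since $J=1$ at $z=L$,
\[
0=\det(D\varphi+D^2f)-\det D\varphi=\tr\Big(\adj\big(D\varphi+\tfrac12D^2f\big)D^2f\Big).
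\]
The coefficient matrix is close to the identity. By the strong maximum principle, $f$ is constant. Thus $\overline\bB$ has footpoint map $\varphi$.

Let $\sigma$ be one of the two reflections. The equation $N=0$ is invariant under the substitution $(v,\alpha)\mapsto(D\sigma\,(v\circ\sigma),-\alpha\circ\sigma)$. By local uniqueness, $\Phi$ commutes with $\sigma$. Being close to the identity, $\Phi$ then preserves each plane $x_j=\pm d_j$ and maps $\overline Q$ onto itself. Consequently $\overline\bB$ restricts to a braided field on $Q$.

\medskip

{\bf Step 4.} \emph{Uniqueness.} We have $\|G-\mathrm{Id}\|_{C^1}+\|\alpha\|_{C^1}\leq C\varepsilon$. For $G=\mathrm{Id}$, the form in \eqref{eq:GS} is $2|v_\perp|^2+v_3^2$. Thus \eqref{eq:c1} and \eqref{eq:c2} hold for small $\varepsilon$, with $\mu=1/2$ and $\lambda=1$. Every braided field with the given data is equivalent to $\overline\bB$, so (1) follows from Theorem~\ref{thm:tube}.

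\medskip

{\bf Step 5.} \emph{Minimality.} Let $\bB=\Phi_*(e_3+b)$ be any braided field with the given data. We apply Lemma~\ref{lem:iso} with $F=\overline H=Ge_3$ and $\lambda=1$, and find
\[
\int_Q|\bB|^2-\int_Q|\overline\bB|^2=\int_QGb\cdot b+2\int_Q\overline H\cdot b\geq(1-C\varepsilon)\int_Q|b|^2 .
\]
This proves (2).
\end{proof}

\section{The case of planar connectivity}\label{sec:prism}

\begin{proof}[Proof of Theorem~\ref{thm:prism}]
For $s\in I$ and $y\in[-1,1]$, let $\Lambda(s,y)$ be the circulation of $B$ along the line from $(s,y)$ to $(h(s),y)$.

\medskip

{\bf Step 1.} \emph{Properties of $\Lambda$.} The map $(s,y)\mapsto(h(s),y)$ is injective and preserves flux. The total inflow equals the total outflow, so $h$ carries the measure $|q|\,ds$ on $\{q<0\}$ to the measure $q\,ds$ on $\{q>0\}$.

The lines enter and leave transversally. The computation which gave \eqref{eq:weber}, now with $H=B$, and the analogue of \eqref{eq:fubini} yield
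\begin{equation}\label{eq:weberprism}
\p_y\Lambda(s,y)=B_y(h(s),y)-B_y(s,y),\qquad
\int_I\int_{-1}^1|q|\,\Lambda\,dy\,ds=\int_P|B|^2 .
\end{equation}

On the faces $y=\pm1$ we have $(\curl B)_y=0$. This follows from \eqref{eq:ff1} where $B\neq0$, it is clear in the relative interior of the zero set of $B$, and it holds at the remaining points by continuity. Since $\omega$ is simply connected, $B=(\nabla\chi_\pm,0)$ on these faces, for some functions $\chi_\pm$ on $\overline\omega$. Hence $\Lambda(s,\pm1)=\chi_\pm(h(s))-\chi_\pm(s)$, and
\begin{equation}\label{eq:faces}
\int_I|q|\,\Lambda(s,\pm1)\,ds=\int_{\p\omega}q\,\chi_\pm\,ds=\int_\omega\nabla\chi_\pm\cdot\nabla\overline\chi .
\end{equation}
Note that the right-hand side does not involve $h$.

\medskip

{\bf Step 2.} \emph{The virial identity.} We multiply $\dive(B_yB)=\frac12\p_y|B|^2$ by $y$ and integrate over $P$:
\[
\int_{\p\omega}\int_{-1}^1q\,y\,B_y\,dy\,ds-\int_PB_y^2
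=\frac12\sum_\pm\int_\omega|\nabla\chi_\pm|^2-\frac12\int_P|B|^2 .
\]
By \eqref{eq:weberprism} and \eqref{eq:faces}, the first term equals
\[
\int_I|q|\int_{-1}^1y\,\p_y\Lambda\,dy\,ds=\sum_\pm\int_\omega\nabla\chi_\pm\cdot\nabla\overline\chi-\int_P|B|^2 .
\]
With $\overline B=(\nabla\overline\chi,0)$, we deduce
\[
\frac12\int_P|B|^2+\int_PB_y^2
=\sum_\pm\int_\omega\Big(\nabla\chi_\pm\cdot\nabla\overline\chi-\frac12|\nabla\chi_\pm|^2\Big)
\leq\int_\omega|\nabla\overline\chi|^2=\frac12\int_P|\overline B|^2 .
\]
On the other hand, $B-\overline B$ is divergence-free and tangent to $\p P$, while $\overline B$ is a gradient. Thus
\[
\int_P|B|^2=\int_P|\overline B|^2+\int_P|B-\overline B|^2,
\]
and we conclude that $B=\overline B$.
\end{proof}

\appendix

\section{The div-curl problem in a slab}

We recall the classical fact used in Section~\ref{sec:box}, where $M=\T\times[0,L]$.

\begin{lemma}\label{lem:divcurl}
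Let $F\in C^{1,\gamma}(M;\R^3)$ be divergence-free, with zero flux through the horizontal tori. Let $g\in C^{1,\gamma}(M)$ have zero mean, and let $m\in\R^2$. There is a unique $v\in C^{2,\gamma}(M;\R^3)$ such that
\[
\curl v=F,\qquad \dive v=g,\qquad v_3|_{\p M}=0,\qquad \int_Mv_\perp=m .
\]
\end{lemma}

\begin{proof}
Any solution satisfies $\Delta v=\nabla g-\curl F$ in $M$, with
\[
v_3=0,\qquad \p_zv_1=F_2,\qquad \p_zv_2=-F_1\qquad\text{on }\p M .
\]
These are one Dirichlet problem and two Neumann problems, whose compatibility conditions hold. By Schauder theory they have a unique solution in $C^{2,\gamma}$ with $\int_Mv_\perp=m$.

For this solution, let $u=\curl v-F$ and $f=\dive v-g$. Then $\curl u=\nabla f$, and $u_\perp=0$ on $\p M$. Therefore $\int_M|\nabla f|^2=\int_M\curl u\cdot\nabla f=0$. As $f$ has zero mean, $f=0$. Now $u$ is curl-free, divergence-free and normal to $\p M$, so it is a constant multiple of $e_3$. Its flux is zero, so $u=0$.
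\end{proof}

\section{Proof of Proposition~\ref{prop:bound}}\label{app:bound}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Flux conservation gives $\int_Db_3(x,z)\,dx=0$ for every $z$. This proves the equality in the statement.

We use \eqref{eq:main} with $\Phi=\id$. The linear term is $2\int_Qb_3=0$. Setting $K=\|\varphi(a)-D\varphi(a)\,a\|_{L^2(D)}$ and recalling that $\varphi$ preserves area, we obtain
\begin{equation}\label{eq:B1}
2\|b_\perp\|_{L^2(Q)}^2+\|b_3\|_{L^2(Q)}^2\leq K\,\|b_\perp(\cdot,L)\|_{L^2(D)} .
\end{equation}
Next we integrate \eqref{eq:stress}, with $i=3$, over $D$. This shows that $\int_D(B_3^2-|B_\perp|^2)\,dx$ is independent of $z$, and hence so is $\int_D(|b_\perp|^2-b_3^2)\,dx$. Comparing its value at $z=L$, where $b_3=0$, with its average in $z$, we find
\[
\|b_\perp(\cdot,L)\|_{L^2(D)}^2\leq L^{-1}\|b_\perp\|_{L^2(Q)}^2 .
\]
Together with \eqref{eq:B1}, this gives
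\[
\|b\|_{L^2(Q)}^2\leq KL^{-1/2}\|b_\perp\|_{L^2(Q)}-\|b_\perp\|_{L^2(Q)}^2\leq\frac{K^2}{4L}. \qedhere
\]
\end{proof}

\section{The examples of Remark~\ref{rem:examples}}\label{app:examples}

In both examples $D$ is the disc of radius $\rho$ centered at the origin.

\subsection{The Gold--Hoyle field}
In cylindrical coordinates this is the force-free field
\[
\overline\bB=\frac{e_z+\tau r\,e_\theta}{1+\tau^2r^2},
\]
with twist angle $\Theta=\tau L$. It equals $\Phi_*e_3$ for
\[
\Phi(x,z)=\big(m(\tau^2|x|^2)\,R_{\tau z}\,x,\ z\big),\qquad m(s)=\sqrt{(e^s-1)/s},
\]
where $R_\theta$ is the rotation by the angle $\theta$. The matrix $G$ is a smooth function of $\tau x$ alone, equal to the identity at the origin. Moreover $\alpha=2\tau e^{-\tau^2|x|^2}$, so that $|4\alpha+x\cdot\nabla\alpha|\leq8|\tau|$.

Fix $\Theta$ and let $\rho/L\to0$. Then $\tau\rho\to0$, so \eqref{eq:c1} holds with $\lambda^2=1/2$ and $\mu\to2$. The left-hand side of \eqref{eq:c2} is at most $8|\Theta|+o(1)$, and the right-hand side tends to $8\pi$. The criterion therefore holds for small $\rho/L$ whenever $|\Theta|<\pi$.

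\subsection{The radial field}
Let $\Phi(x,z)=(r_0+z)\,\nu(x)$, where $r_0>0$ and $\nu:D\to S^2$ is the inverse of Lambert's equal-area azimuthal projection. The polar angle $\vartheta$ of $\nu(x)$ is given by $|x|=2\sin(\vartheta/2)$. Then $\Phi_*e_3=r^{-2}e_r$ in spherical coordinates, and $\alpha=0$.

In the frame formed by the radial, angular and vertical unit vectors, $G$ is diagonal, with entries
\[
(1-|x|^2/4)^{-1},\qquad 1-|x|^2/4,\qquad (r_0+z)^{-2}.
\]
The form $S$ is diagonal in the same frame. Its first and third entries are positive, and the second is $2-3|x|^2/4$. Thus \eqref{eq:c1} holds if $\rho^2<8/3$, that is, if the half-angle of the cone is smaller than $\arccos(-1/3)$. Condition \eqref{eq:c2} is automatic.

\end{document}
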